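\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\fo}{\mathfrak o}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}

\title{Fluctuations of linear spectral statistics of sample correlation matrices without moment conditions}
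\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\tr f(R)$ for smooth $f$, where $R$ is the sample correlation matrix of a $p\times n$ array of i.i.d.\ copies of $\xi$ and $p/n\to c\in(0,\infty)$. Li, Pan, Xie and Zhou proved a universal central limit theorem (CLT) for regularly varying tails of index $\alpha\in(3,4]$ and conjectured a non-universal one for $\alpha<3$. That range had been treated only for $f(x)=x^2$. We prove the following, with no symmetry assumption. (i) For $\alpha\in[2,3)$ the statistic is Gaussian on the scale $n^{(3-\alpha)/2+o(1)}$, with an explicit variance. For $\alpha\in(0,2)$ it is Gaussian on the scale $\sqrt n$, with positive variance for every non-affine $f$. (ii) If $x^3\PP(|\xi|>x)$ has a finite positive limit, the limit law is an explicit convolution of a Gaussian law and a Poisson-type law. (iii) The criterion $x^3\PP(|\xi|>x)\to0$ for the universal CLT is valid without regular variation. (iv) For every non-degenerate $\xi$ and compactly supported $f$, the statistic is asymptotically normal whenever its variance diverges. For $\alpha\in[2,3)$, the variance in (i) vanishes exactly for functions that are odd about $1+c$. For these we find a second threshold at $\alpha=8/3$, where we do not identify the limit.
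\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Problem motivation and related studies}
Many tests of independence for high-dimensional data are based on linear spectral statistics (LSS) of the sample correlation matrix. For sample covariance matrices, the CLT of Bai and Silverstein \cite{BS} requires a finite fourth moment. Its analogue for correlation matrices was proved under the same condition by Gao, Han, Pan and Yang \cite{GHPY}. Self-normalization limits the influence of a single large entry, so it is natural to ask what happens when moments are missing.

Heiny and Parolya \cite{HP} showed that the CLT for the log-determinant survives for symmetric entries with tail index $\alpha\in(3,4)$. Li, Pan, Xie and Zhou \cite{LPXZ} treated analytic test functions and removed the symmetry. They assume that $\xi$ is centered, has unit variance and has a regularly varying tail of index $\alpha\in(2,4]$, and that $p/n$ has a limit different from one. Their result is that the finite-fourth-moment CLT holds if and only if
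\begin{equation}\label{eq:tail}
\lim_{x\to\infty}x^3\PP(|\xi|>x)=0 .
\end{equation}
For $\alpha\in(0,3)$ they conjectured a CLT with a different normalization and variance, in analogy with heavy-tailed Wigner matrices \cite{BGM,BM}.

Later progress on this question concerns particular statistics. The logarithmic law under \eqref{eq:tail} is proved in \cite{LLXZ}. Chen, Pan and Wang \cite{CPW} and Heiny, Hu and Seo \cite{HHS} obtained non-universal CLTs for Schott's statistic $\tr R^2$, under general growth rates of $p$. The first paper includes Pearson's matrix. The second finds a Poisson-type limit when $\alpha<3$ and $p$ grows at a critical rate slower than $n$, and leaves $\tr R^k$, $k\ge3$, open. At the spectral edges, \cite{LPZZ,LLLXZ} showed that outliers are created by \emph{collisions}, that is, by large values of several variables in the same observation. For $\alpha<2$ the limiting spectral law is studied in \cite{HY,DHY}.

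In this paper we describe the fluctuations for general test functions and every tail index. We also give a description that needs no regular variation at all.

\subsection{Matrix model and main results}
Let $x_1,\dots,x_p\in\R^n$ be the rows of a matrix with i.i.d.\ entries distributed as a non-degenerate real variable $\xi$. Put $Q=I-n^{-1}\one\one^\top$. We treat the uncentered model (U) and Pearson's model (P) together:
\[
\text{(U)}\quad Y_j=\frac{x_j}{\|x_j\|},\ \ N=n;\qquad\qquad
\text{(P)}\quad Y_j=\frac{Qx_j}{\|Qx_j\|},\ \ N=n-1 .
\]
We condition on the denominators being nonzero. This removes an event of exponentially small probability and keeps the $Y_j$ i.i.d. Set
\[
Y=(Y_{ij})=(Y_1,\dots,Y_p),\qquad R=YY^\top=\sum_{j=1}^pY_jY_j^\top .
\]
The nonzero eigenvalues of $R$ are those of the $p\times p$ correlation matrix $Y^\top Y$.

\begin{definition}
A \emph{test function} is a real $f\in C^\infty(\R)$ whose first derivative has at most polynomial growth. Its LSS is $F=\tr f(R)$.
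\end{definition}

\subsubsection{Main assumptions}
\begin{assumption}\label{ass:xi}
In model (U), the sequence of self-normalized sums $\sum_iY_{i1}$ is tight. In model (P) there is no condition on $\xi$.
\end{assumption}
\begin{assumption}\label{ass:c}
$c_n:=p/N\to c\in(0,\infty)$.
\end{assumption}
In model (U), Assumption \ref{ass:xi} holds if $\xi$ is symmetric, or centered and in the domain of attraction of the normal law. It also holds for regularly varying tails with $\alpha<1$, and with $\alpha\in(1,2)$ if $\E\xi=0$. It is therefore weaker than the assumption in \cite{LPXZ}. The value $c=1$ is allowed; the ratio $\phi$ of \cite{LPXZ} is $1/c$.

\subsubsection{Main results}
Let $\lambda_\pm=(1\pm\sqrt c)^2$, and let
$\mu_c=(1-c)_+\delta_0+(2\pi x)^{-1}\sqrt{((\lambda_+-x)(x-\lambda_-))_+}\,\dd x$
be the Mar\v cenko--Pastur law. Define
\begin{gather*}
\hat f_k=\frac1\pi\int_0^\pi f(1+c+2\sqrt c\cos\theta)\cos k\theta\,\dd\theta,\qquad
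\sigma_f^2=2\sum_{k\ge2}k\hat f_k^2,\\
a_f=N\int f\,\dd\mu_{c}+(n-N)f(0)+\sum_{k\ge1}\hat f_{2k}-2\hat f_2 .
\end{gather*}
The centering $a_f$ is always evaluated with $c_n$ in place of $c$. These are the mean and variance of the light-tailed CLT in Chebyshev form. Note that $\sigma_f>0$ unless $f$ is affine on $[\lambda_-,\lambda_+]$.

The effect of one collision is described by a function $h_f$ on $[0,1]$. With $u=\sqrt v$,
\begin{equation}\label{eq:h}
h_f(v)=\begin{cases}
2\sum_{k\ge1}\hat f_{2k}(v/c)^k,&v\le c,\\[2pt]
f(1+c+u+\frac cu)+f(1+c-u-\frac cu)-2\hat f_0-2\sum_{k\ge1}\hat f_{2k}(c/v)^k,&v>c .
\end{cases}
\end{equation}
This function is smooth and $h_f(0)=0$. For $f(x)=x^2$ it equals $2v$. We write $h_n$ for $h_f$ evaluated with $c_n$. The law of $\xi$ enters through
\[
\delta_n=\E\sum_{i}Y_{i1}^4\in[n^{-1},1],\qquad
\Lambda_n=1+n\delta_n^2,\qquad
\Pi_n=\frac{np^2}{2}\,\mathrm{Law}(Y_{11}^2Y_{12}^2).
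\]

Suppose that $\PP(|\xi|>x)$ is regularly varying with index $-\alpha$, and $\alpha\ge2$. We then take $\E\xi=0$. This is forced by Assumption \ref{ass:xi} in model (U) and is harmless in model (P). Define $b_n$ by $n\E\min(\xi^2,b_n^2)=b_n^2$, and put
\[
\kappa_n=n\PP(|\xi|>b_n)=n^{1-\alpha/2+o(1)},\qquad
\nu_\alpha(\dd s)=\frac\alpha2s^{-1-\alpha/2}(1-s)^{\alpha/2-1}\dd s\quad\text{on }(0,1).
\]
If $\E\xi^2=1$, then $b_n\sim\sqrt n$.

\begin{theorem}[Regularly varying tails]\label{thm:rv}
Let Assumptions \ref{ass:xi} and \ref{ass:c} hold, let $f$ be a test function, and let $\PP(|\xi|>x)$ be regularly varying with index $-\alpha$.
\begin{itemize}
\item[(i)] If $\E\xi^2=1$ and $x^3\PP(|\xi|>x)\to\ell\in(0,\infty)$, then
\[
\E e^{\ii t(F-a_f)}\to\exp\Big\{-\frac{t^2\sigma_f^2}2+\frac{c^2\ell^2}2\iint\big(e^{\ii th_f(ss')}-1-\ii th_f'(0)ss'\big)\nu_3(\dd s)\nu_3(\dd s')\Big\}.
\]
\item[(ii)] If $\alpha\in[2,3)$, or if $\alpha=3$ and $x^3\PP(|\xi|>x)\to\infty$, then
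\[
\frac{F-\E F}{\sqrt n\,\kappa_n}\Rightarrow\mathrm N\Big(0,\ \frac{c^2}2\iint h_f(ss')^2\nu_\alpha(\dd s)\nu_\alpha(\dd s')\Big).
\]
For $\alpha>8/3$ one may replace $\E F$ by $a_f+\int(h_n(v)-h_n'(0)v)\,\Pi_n(\dd v)$.
\item[(iii)] If $\alpha\in(0,2)$, then $\Var F/n\to\sigma^2_{\alpha,c}(f)$ and $(F-\E F)/\sqrt n\Rightarrow\mathrm N(0,\sigma_{\alpha,c}^2(f))$. The variance is given by \eqref{eq:tree} on polynomials and by continuity in general. It is positive unless $f$ is affine on $[0,\infty)$.
\item[(iv)] Let $\alpha\in[2,3]$, $h_f\equiv0$ and $\sigma_f>0$. If $n\kappa_n^3\to\infty$, then $\liminf\Var F/(n\kappa_n^3)>0$ and $(F-\E F)/\sqrt{\Var F}\Rightarrow\mathrm N(0,1)$. If $n\kappa_n^3\to0$ and $p=cn+O(\sqrt n)$, then $F-\E F\Rightarrow\mathrm N(0,\sigma_f^2)$.
\end{itemize}
\end{theorem}

The next two theorems do not assume regular variation.

\begin{theorem}[Criterion for the universal CLT]\label{thm:iff}
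Under Assumptions \ref{ass:xi} and \ref{ass:c}, we have $F-a_f\Rightarrow\mathrm N(0,\sigma_f^2)$ for every test function if and only if \eqref{eq:tail} holds. Under \eqref{eq:tail} it suffices that $f$ be smooth near $[\lambda_-,\lambda_+]$ and defined at $0$. If \eqref{eq:tail} fails, then the convergence fails for $f(x)=x^2$, with any deterministic centering.
\end{theorem}

\begin{theorem}[Arbitrary entries]\label{thm:gen}
Let Assumptions \ref{ass:xi} and \ref{ass:c} hold and let $f$ be a test function. Then $\Var F\le C\Lambda_n$, and the following hold for every $t\in\R$, also along subsequences.
\begin{itemize}
\item[(a)] If $\delta_n\to0$, then $\Var F=\sigma_f^2+\int h_f^2\,\dd\Pi_n+o(\Lambda_n)$. Moreover, with $\tau=t/\sqrt{\Lambda_n}$,
\[
\E e^{\ii\tau(F-\E F)}=\exp\Big\{-\frac{\tau^2\sigma_f^2}2+\int\big(e^{\ii\tau h_f}-1-\ii\tau h_f\big)\dd\Pi_n\Big\}+o(1).
\]
\item[(b)] In all cases, $\E e^{\ii t(F-\E F)/\sqrt n}=e^{-t^2\Var F/(2n)}+o(1)$.
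\item[(c)] If $f\in C_c^\infty(\R)$ and $\Var F\to\infty$, then $(F-\E F)/\sqrt{\Var F}\Rightarrow\mathrm N(0,1)$. This part does not need Assumption \ref{ass:xi}.
\end{itemize}
\end{theorem}

\begin{remark}
By \eqref{eq:h}, $h_f\equiv0$ exactly when $f(1+c+x)+f(1+c-x)$ is constant for $|x|\le r$. Here $r=2\sqrt c$ if $c\ge1$, and $r=1+c$ if $c<1$. An example is $f(x)=(x-1-c)^3$. For all other $f$, the limit in Theorem \ref{thm:rv}(i) is not Gaussian and the variance in (ii) is positive. Part (iv) treats the exceptional functions. Their threshold is $\alpha=8/3$, where triple collisions appear. For $f(x)=x^2$ our variances agree with those of \cite{CPW,HHS}.
\end{remark}

\begin{remark}
Three points remain open. We do not identify the limit when $h_f\equiv0$ and $n\kappa_n^3\asymp1$. For $\alpha\le8/3$ we center by $\E F$ and give no closed formula for it. When \eqref{eq:tail} fails, we do not treat functions that are singular at the origin.
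\end{remark}

\subsection{Proof strategies}
We use only that the $Y_j$ are independent exchangeable unit vectors with controlled coordinate sums. No local law or Green function comparison is needed. The starting point is the column-by-column martingale of \cite{BS}.

(1) \textit{Diverging variance.} Adding one column changes $F$ by a bounded amount. The interactions of one column with all the others also have a bounded sum. These two facts make the conditional variances concentrate, which gives Theorem \ref{thm:gen}(c). The use of second differences is in the spirit of Chatterjee \cite{Ch}, and the statement resembles Soshnikov's theorem for determinantal processes \cite{So}.

(2) \textit{Pair decomposition.} Let $G$ be the Green function with column $j$ removed. We split $Y_j^\top GY_j$ into its off-diagonal and diagonal parts. The first gives the universal Gaussian term. The second is linearized by a further use of the Efron--Stein inequality. It gives a degenerate $U$-statistic with kernel $h_f(\sum_iY_{ij}^2Y_{il}^2)$. For $f(x)=x^2$ this is the exact decomposition used in \cite{HHS}.

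(3) \textit{Test functions.} We pass from resolvents to compactly supported functions by the Helffer--Sj\"ostrand formula. A rank-one shift estimate then allows polynomial growth.

(4) \textit{Infinite variance.} The limiting variance is a sum over trees, as in \cite{BGM,HY}. It extends from polynomials by density, as in \cite{Sh}. Its positivity is shown by exhibiting nearly isolated blocks of $R$.

\subsection{Organization}
Section \ref{sec:pre} collects estimates for self-normalized vectors and Green functions. Section \ref{sec:main} states the main steps and deduces the theorems. The lemmas and propositions are proved in Section \ref{sec:app}.

\subsection{Convention}
Constants $C,c_0>0$ may depend on $f$, $\xi$, $c$ and $t$. We write $\delta,\Lambda,\kappa$ without the index $n$. The operator and Frobenius norms are $\|\cdot\|$ and $\|\cdot\|_F$. The symbol $\|\cdot\|_k$ is the $\ell^k$ norm of a vector or the $L^k$ norm of a scalar random variable. Let $\E_j=\E[\,\cdot\,|Y_1,\dots,Y_j]$, let $\E^{(j)}$ integrate out $Y_j$, and let $\nabla_j=1-\E^{(j)}$. Thus $\E_j-\E_{j-1}=\E_j\nabla_j$. On other objects, a superscript $(j)$ or $(jl)$ means that these columns are removed. We use the Efron--Stein inequality in the form $\Var Z\le\sum_j\E|Z-Z_j|^2$, valid for any $Z_j$ not depending on $Y_j$. Finally,
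\[
\Psi(x)=e^{\ii x}-1-\ii x,\qquad\varepsilon=\delta+n^{-1/2},\qquad
\cE=(\varepsilon\Lambda)^{1/4}+(\varepsilon\Lambda)^{1/2}.
\]
Note that $\Lambda/n\le2\delta$. If $\delta\to0$, then $\cE=o(\sqrt\Lambda)$. If $n\delta^3\to0$, then $\cE\to0$.

\section{Preliminaries}\label{sec:pre}
\subsection{Self-normalized random variables}
Let $y,y'$ be independent copies of $Y_1$. Put $S(u)=\sum_iu_i$, $S=S(y)$ and $\beta_{k_1,\dots,k_q}=\E y_1^{k_1}\cdots y_q^{k_q}$.

We use two results of Gin\'e, G\"otze and Mason \cite{GGM} for model (U). If $S$ is tight, then $\sup_n\E e^{\lambda S^2}<\infty$ for some $\lambda>0$. If $\xi$ is centered and in the domain of attraction of the normal law, then $S\Rightarrow\mathrm N(0,1)$. In model (P), $S=0$. Hence all moments of $S$ are bounded.

Put $\vartheta=|\E S^2-1|$ in model (U) and $\vartheta=0$ in model (P). Let $\mathcal H$ be $\R^n$ or $\one^\perp$, respectively. By exchangeability, $\|\E yy^\top\|\le C/n$, and $\E yy^\top-N^{-1}I_{\mathcal H}$ has trace norm $2\vartheta/n$.

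\begin{lemma}\label{lem:mom}
Let $a\in\mathbb C^n$, and let $A,B$ be complex symmetric matrices with zero diagonal.
\begin{itemize}
\item[(i)] If each $\phi_k$ is either the identity or satisfies $|\phi_k(x)|\le Cx^2$, then $|\E\prod_{k\le q}\phi_k(y_k)|\le C'n^{-q}$.
\item[(ii)] $\E|a^\top y|^4\le C(\delta\|a\|_4^4/n+\|a\|^4/n^2)$ and $\E y_i^2|\sum_{k\ne i}a_ky_k|^2\le C\|a\|^2/n^2$.
\item[(iii)] The covariance matrix of $(y_i^2)_i$ is $(\delta-n^{-1})Q/(n-1)$, and $\beta_{2,2}=(1-\delta)/(n(n-1))$.
\item[(iv)] We have
\begin{gather*}
|\E y^\top Ay|\le C\|A\|/n,\qquad
\E[y^\top Ay\;y^\top By]=2\beta_{2,2}\tr AB+O(\|A\|\|B\|/n^2),\\
\E|y^\top Ay|^4\le C\varepsilon\|A\|^4/n,\qquad
\Big|\E\Big[y^\top Ay\sum_ia_i(y_i^2-n^{-1})\Big]\Big|\le Cn^{-3/2}\|A\|\|a\| .
\end{gather*}
\end{itemize}
\end{lemma}
In particular, for an arbitrary matrix $A$,
\begin{equation}\label{eq:quad}
\E|y^\top Ay-n^{-1}\tr A|^2\le C\delta\|A\|_F^2/n .
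\end{equation}
Put $v=\sum_iy_i^2y_i'^2$, $v_{jl}=\sum_iY_{ij}^2Y_{il}^2$ and $\mathsf s(y)=\delta\|y\|_4^4/n+n^{-2}$. By (iii),
\begin{equation}\label{eq:v}
\E[v|y]=\frac1n,\qquad\E[v^2|y]\le C\mathsf s(y)\le\frac{C\delta}n,\qquad
\E\mathsf s=\frac\Lambda{n^2},\qquad\E\mathsf s^2\le\frac{2\delta\Lambda}{n^3}.
\end{equation}

\begin{lemma}\label{lem:split}
If $\varphi\in C^3[-n^{-1},1]$ and $\varphi(0)=\varphi'(0)=0$, then
\[
\E\varphi(v-n^{-1})=n\E\varphi(y_1^2y_1'^2)+O(\|\varphi\|_{C^3}\delta/n^2).
\]
\end{lemma}

\begin{lemma}\label{lem:tail}
(a) Condition \eqref{eq:tail} holds if and only if $n\delta^2\to0$.

(b) For regularly varying tails with $\alpha\in[2,4)$, the measures $n\kappa^{-1}s^2\,\PP(y_1^2\in\dd s)$ converge weakly on $[0,1]$ to $s^2\nu_\alpha(\dd s)$. In particular $\delta\asymp\kappa\to0$.

(c) For $\alpha\in(0,2)$, the decreasing rearrangement of $(y_i^2)$ converges in law in $\ell^1$ to $(\Gamma_i^{-2/\alpha}/\sum_k\Gamma_k^{-2/\alpha})_i$, where $\Gamma_1<\Gamma_2<\cdots$ is a unit Poisson process. Consequently
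\begin{equation}\label{eq:B}
n^q\beta_{2k_1,\dots,2k_q}\to\mathsf B(k_1,\dots,k_q):=\frac{(\alpha/2)^{q-1}\Gamma(q)}{\Gamma(k_1+\dots+k_q)}\prod_{i=1}^q\frac{\Gamma(k_i-\alpha/2)}{\Gamma(1-\alpha/2)} .
\end{equation}
\end{lemma}

\subsection{Green functions and test functions}
Let $\eta=\im z>0$; the lower half-plane is handled by conjugation. We write $A\lesssim B$, or $A=O_z(B)$, if $|A|\le C(|z|+\eta^{-1})^CB$. With two spectral parameters, such a factor is allowed for each.

Let $G=(R-z)^{-1}$ and $\mathcal L=\tr\log(R-z)$. Write $A^\circ$ for the off-diagonal part of a matrix $A$. Define
\[
q_j=Y_j^\top G^{(j)}Y_j=d_j+\fo_j,\qquad d_j=\sum_iY_{ij}^2G^{(j)}_{ii},\qquad\fo_j=Y_j^\top(G^{(j)})^\circ Y_j .
\]
The rank-one identities are
\begin{equation}\label{eq:rank}
G=G^{(j)}-\frac{G^{(j)}Y_jY_j^\top G^{(j)}}{1+q_j},\qquad
GY_j=\frac{G^{(j)}Y_j}{1+q_j},\qquad
\mathcal L-\mathcal L^{(j)}=\log(1+q_j).
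\end{equation}
The convex cone $\cK=\{\zeta:\im\zeta\ge0,\ \im(z\zeta)\ge0\}$ contains the value at $z$ of every Stieltjes transform of a measure on $[0,\infty)$. In particular it contains $q_j$ and $d_j$. On $\cK$ we have $\im(z(1+\zeta))\ge\eta$. Hence all derivatives of $\log(1+\zeta)$ are $O_z(1)$ on $\cK$, and Taylor's formula may be used between any two of its points.

Let $m$ be the Stieltjes transform of $\mu_{c_n}$. Put $\omega=m/(1+m)\in\cK$ and $w=-\sqrt{c_n}\,\omega$. Then $|w|<1$, and
\begin{equation}\label{eq:mp}
1+zm=c_n\omega,\qquad z=1+c_n+\sqrt{c_n}(w+w^{-1}),\qquad
\omega'=\frac{m'}{(1+m)^2}=\frac{\omega^2}{1-w^2}.
\end{equation}
It follows that $1/m$, $1/(1-|w|)$, $\partial_{c_n}\omega$ and $\partial_{c_n}m$ are $O_z(1)$. For $v\in[0,1]$, the point $m-vm\omega=(1-v)m+v\omega$ lies in $\cK$, and $1+m-vm\omega=(1+m)(1-v\omega^2)$.

Let $f\in C_c^\infty(\R)$. The Helffer--Sj\"ostrand formula represents $f(x)$ as $\int(x-z)^{-1}\varrho_f(\dd z)$. Here $\varrho_f$ is a conjugation-symmetric complex measure on $\mathbb C\setminus\R$ with bounded support, and every power of $|\im z|^{-1}$ is integrable against $|\varrho_f|$. Applying this to $f'$ and writing $\varrho=\varrho_{f'}$, we get
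\begin{equation}\label{eq:HS}
f(x)=\text{const}+\int\log(x-z)\,\varrho(\dd z).
\end{equation}
Thus every $O_z$ bound can be integrated. Up to a constant, $\log(1+c_n+2\sqrt{c_n}\cos\theta-z)$ equals $\log(1-we^{\ii\theta})+\log(1-we^{-\ii\theta})$. With $\hat f_k$ evaluated at $c_n$, this gives
\begin{equation}\label{eq:hrep}
\hat f_k=-\frac1k\int w^k\,\dd\varrho\quad(k\ge1),\qquad h_n(v)=\int\log(1-v\omega^2)\,\dd\varrho .
\end{equation}
For $v\le c_n$ the second formula follows by expanding the logarithm. For $v>c_n$, put $r=\sqrt{c_n/v}$ and $x_\pm=1+c_n\pm\sqrt{c_n}(r+r^{-1})$, and use
\[
(z-x_+)(z-x_-)=c_nw^{-2}(1-w^2r^2)(1-v\omega^2).
\]
Hence $h_n$ extends smoothly to $[-c/2,1]$, and $\|h_n-h_f\|_{C^3}\le C|c_n-c|$.

\subsection{First order convergence}
Let $m_n$ be $N^{-1}$ times the trace of $G$ on $\mathcal H$. It differs from $n^{-1}\tr G$ by $O_z(1/n)$.

\begin{lemma}\label{lem:green}
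Let $u\in\R^n$ be deterministic with $\|u\|\le2$. Then
\begin{gather}
\Var\tr G\lesssim\Lambda,\qquad|\E m_n-m|+\E|d_1-m|^2+\E|q_1-m|^2\lesssim\Lambda/n,\label{eq:g1}\\
\E\big|u^\top Gu-m\|u\|^2\big|^2\lesssim\delta+S(u)^4/n^2,\qquad
\E\sum_{i,k}|(G-mI)_{ik}|^4\lesssim n\delta .\label{eq:g2}
\end{gather}
The same bounds hold after a bounded number of columns is removed.
\end{lemma}

\section{Proof of the main results}\label{sec:main}
\subsection{Normality under a diverging variance}
\begin{proposition}\label{prop:normal}
Let $Y_1,\dots,Y_p$ be any i.i.d.\ vectors with $\|Y_j\|\le1$ and $\|\E Y_1Y_1^\top\|\le C/p$. Let $f\in C_c^\infty(\R)$ and $\sigma^2=\Var F$. Then, with $C'$ independent of $t$,
\[
\big|\E e^{\ii t(F-\E F)}-e^{-t^2\sigma^2/2}\big|\le C'(t^2\sigma+|t|^3\sigma^2).
\]
\end{proposition}

\subsection{Characteristic function estimation}
For $f\in C_c^\infty(\R)$, define the degenerate kernel
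\[
\bar h(y,y')=h_n(v)-\E[h_n(v)|y]-\E[h_n(v)|y']+\E h_n(v)
\]
and the martingale differences
\[
M_j=\E_j\nabla_j\int\frac{\fo_j}{1+m}\,\dd\varrho,\qquad U_j=\sum_{l<j}\bar h(Y_j,Y_l).
\]
Put $M=\sum_jM_j$ and $U=\sum_jU_j$.

\begin{proposition}\label{prop:dec}
For $f\in C_c^\infty(\R)$ we have $\|F-\E F-M-U\|_2\le C\cE$.
\end{proposition}

\begin{proposition}\label{prop:cf}
Let $f\in C_c^\infty(\R)$ and $\delta\to0$. Then $\E M^2\to\sigma_f^2$ and $M\Rightarrow\mathrm N(0,\sigma_f^2)$. Moreover, both conclusions of Theorem \ref{thm:gen}(a) hold for $M+U$ in place of $F-\E F$.
\end{proposition}

\subsection{The mean and the large eigenvalues}
\begin{proposition}\label{prop:mean}
For $f\in C_c^\infty(\R)$,
\[
\E F=a_f+\int(h_n(v)-h_n'(0)v)\,\Pi_n(\dd v)+O(\sqrt\Lambda\,\cE+\vartheta).
\]
\end{proposition}

For a test function $f$ put
\[
\mathcal D(f)=\sum_j\E|\nabla_jF|^2,\qquad\|f\|_*=\sup_{x\ge0}|f'(x)|e^{-x/4}.
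\]
Fix an integer $L>2c+7$. Write $f=f_0+f_1$, with $f_0\in C_c^\infty(\R)$ and $f_1=0$ on $[-1,L]$. For large $n$, the functions $f$ and $f_0$ have the same $a_f$, $\sigma_f$, $h_f$ and $h_n$.

\begin{proposition}\label{prop:large}
(a) $\Var F\le\mathcal D(f)\le Cn\|f\|_*^2$, with $C$ independent of $f$.

(b) If $\delta\to0$, then $\Var\tr f_1(R)=o(1+n\delta^3)$.

(c) If $\vartheta\to0$ and $\cE\le n^{-\epsilon}$ for some $\epsilon>0$, then $\tr f_1(R)/\sqrt\Lambda\to0$ in probability.
\end{proposition}

\subsection{Size of the variance}
\begin{proposition}\label{prop:inf}
For regularly varying tails with $\alpha\in(0,2)$, the limit $\sigma_{\alpha,c}^2(f)=\lim\Var F/n$ exists. It is positive unless $f$ is affine on $[0,\infty)$.
\end{proposition}

\begin{proposition}\label{prop:triple}
Suppose the tail is regularly varying with $\alpha\in[2,3]$. If $f\in C_c^\infty(\R)$ and $\hat f_k\ne0$ for some $k\ge3$, then $\Var F\ge c_0n\kappa^3$ for large $n$.
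\end{proposition}

\subsection{Proofs of the theorems}
\begin{proof}[Proof of Theorem \ref{thm:gen}]
Part (a) follows from Propositions \ref{prop:dec} and \ref{prop:cf} for $f_0$, and Proposition \ref{prop:large}(b) for $f_1$. Together with Proposition \ref{prop:large}(a) and a subsequence argument, it gives $\Var F\le C\Lambda$.

For (b), approximate $f$ in $\|\cdot\|_*$ by compactly supported functions, and apply Propositions \ref{prop:normal} and \ref{prop:large}(a).

For (c), apply Proposition \ref{prop:normal} to the vectors $QY_j$. By exchangeability their second-moment matrix has norm at most $1/(n-1)$. The matrices $Y^\top QY$ and $Y^\top Y$ differ by rank at most one. So this replacement changes $F$ by at most $\int|f'|$, which does not affect the claim.
\end{proof}

Propositions \ref{prop:mean} and \ref{prop:large}(c) have the following consequence. If $\vartheta\to0$ and $\delta\le n^{-1/3-\epsilon}$ for some $\epsilon>0$, then
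\begin{equation}\label{eq:center}
F-a_f-\int(h_n(v)-h_n'(0)v)\,\Pi_n(\dd v)=\tr f_0(R)-\E\tr f_0(R)+o_\PP(\sqrt\Lambda).
\end{equation}
Note also that $\int v^2\,\Pi_n(\dd v)=p^2\delta^2/(2n)$.

\begin{proof}[Proof of Theorem \ref{thm:iff}]
Assume \eqref{eq:tail}. Then $n\delta^2\to0$ by Lemma \ref{lem:tail}(a), and $\xi$ has finite variance. In model (U), tightness forces $\E\xi=0$, so $\vartheta\to0$. The CLT follows from \eqref{eq:center} and Theorem \ref{thm:gen}(a).

Next let $g\in C_c^\infty$, with $0\le g\le1$, be supported in a small neighborhood of $[\lambda_-,\lambda_+]$ and equal to one on a smaller one. Proposition \ref{prop:mean} gives $\E\tr g(R)=\min(N,p)+o(1)$ if $c\ne1$, and $\E\tr g(R)=n+o(1)$ if $c=1$. Since $R$ has rank at most $\min(N,p)$, all its nonzero eigenvalues lie in the support of $g$ with probability tending to one. So only $f(0)$ and the values of $f$ near $[\lambda_-,\lambda_+]$ matter.

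Conversely, let $f(x)=x^2$, and suppose that some centering of $F$ converges in law to $\mathrm N(0,\sigma_f^2)$. We have $F=p+2\sum_{j<l}(Y_j^\top Y_l)^2$, and the summands have nonnegative covariances. Lemma \ref{lem:mom}(i) gives $\E(y^\top y')^4=\delta^2/n+O(n^{-2})$ and $\E(y^\top y')^2=O(1/n)$. Thus $\Var F\ge c_0n\delta^2-C$. If $\delta$ were bounded below along a subsequence, Theorem \ref{thm:gen}(b) would contradict tightness. Hence $\delta\to0$.

Now take absolute values in Theorem \ref{thm:gen}(a) with $t=1$. This gives $\int(1-\cos(2v/\sqrt\Lambda))\,\Pi_n(\dd v)\to0$. Since $1-\cos x\ge x^2/3$ for $|x|\le2$, we get $n\delta^2/\Lambda\to0$. Lemma \ref{lem:tail}(a) yields \eqref{eq:tail}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rv}]
Let $\alpha\in[2,3]$. Then $\vartheta\to0$ and $\delta\asymp\kappa\to0$. If $\varphi(v)/v^2$ extends continuously to $[0,1]$, Lemma \ref{lem:tail}(b) gives
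\[
\int\varphi\,\dd\Pi_n=\frac{c^2n\kappa^2}2\Big(\iint\varphi(ss')\,\nu_\alpha(\dd s)\nu_\alpha(\dd s')+o(1)\Big).
\]
In (i) we have $n\kappa^2\to\ell^2$, and the claim follows from \eqref{eq:center} and Theorem \ref{thm:gen}(a). In (ii) we have $\Lambda\to\infty$ and $\Psi(\tau h_f(v))=-\tau^2h_f(v)^2/2+O(v^2\Lambda^{-3/2})$, so the same theorem applies. For $\alpha>8/3$ we may also use \eqref{eq:center}. Part (iii) is Theorem \ref{thm:gen}(b) together with Proposition \ref{prop:inf}.

In (iv), all $\hat f_{2k}$ with $k\ge1$ vanish, so $\hat f_k\ne0$ for some odd $k\ge3$. If $n\kappa^3\to\infty$, apply Propositions \ref{prop:triple} and \ref{prop:normal} to $f_0$, and Proposition \ref{prop:large}(b) to $f_1$. If $n\kappa^3\to0$ and $c_n-c=O(n^{-1/2})$, then $\cE\to0$ and
\[
\E U^2\le C\|h_n'\|_\infty^2\Lambda\le C\Lambda/n\to0 .
\]
Hence $F-\E F-M\to0$ in $L^2$, and Proposition \ref{prop:cf} concludes the proof.
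\end{proof}

\section{Appendix}\label{sec:app}
\subsection{Proofs of the results in Section \ref{sec:pre}}
\subsubsection{Proof of Lemma \ref{lem:mom}}
(i) Multiplied by $n(n-1)\cdots(n-q+1)$, the expectation becomes that of a sum over distinct indices. By inclusion--exclusion, this sum is a polynomial in the sums $\sum_i\prod_{k\in J}\phi_k(y_i)$. Each of these is either $S$ or bounded.

(ii) Expand, and use (i) and $\|a\|_1\le\sqrt n\|a\|$. Only the term with $\beta_{3,1}$ needs more care. We have $n(n-1)\beta_{3,1}=\E[S\sum_iy_i^3]-\delta$ and $|\sum_iy_i^3|\le\|y\|_4^2$, so $|\beta_{3,1}|\le C\sqrt\delta/n^2$. That term is therefore at most $C\sqrt\delta\,n^{-3/2}\|a\|_4^2\|a\|^2$, which is bounded by the right-hand side.

(iii) This follows from exchangeability and $\sum_iy_i^2=1$.

(iv) The first, second and fourth claims follow from (i) and the identities
\begin{align*}
\E y^\top Ay&=\beta_{1,1}\one^\top A\one,\\
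\E[y^\top Ay\;y^\top By]&=2\beta_{2,2}\tr AB+4\beta_{2,1,1}(\one^\top AB\one-\tr AB)\\
&\quad+\beta_{1,1,1,1}(\one^\top A\one\;\one^\top B\one-4\,\one^\top AB\one+2\tr AB),\\
\E\Big[y^\top Ay\sum_ia_i(y_i^2-n^{-1})\Big]&=2(\beta_{3,1}-\beta_{2,1,1})\,a^\top QA\one .
\end{align*}
For the fourth moment let $\|A\|=1$. Group the terms by the loopless multigraph with four edges formed by the indices, and let $q$ be its number of vertices. For $q=2$ the contribution is at most $C\beta_{4,4}\|A\|_F^2\le C\delta/n$.

For $q\ge3$, the graph contains either a forest with three edges, or a forest with two edges one of which is multiple. Sum successively over leaves, using $\sum_k|A_{ik}|\le\sqrt n$ and $\sum_k|A_{ik}|^2\le1$, and bound the remaining entries by one. The sum is at most $n^{q-3/2}$. By (i), the contribution is $O(n^{-3/2})$.\qed

\subsubsection{Proof of Lemma \ref{lem:split}}
For $\varphi(x)=x^2$, use $\E(v-n^{-1})^2=(\delta-n^{-1})^2/(n-1)$ and $n\E y_1^4y_1'^4=\delta^2/n$. After subtracting the quadratic part and scaling, we may assume $|\varphi''(x)|\le|x|$. Replacing $v-n^{-1}$ by $v$ then costs $O(\Lambda/n^3)$, by \eqref{eq:v}.

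Put $x_i=y_i^2y_i'^2$. The identity $\varphi(a+b)-\varphi(a)-\varphi(b)=\int_0^a\int_0^b\varphi''(s+t)\,\dd s\,\dd t$ gives
\[
\Big|\varphi(v)-\sum_i\varphi(x_i)\Big|\le v^3-\sum_ix_i^3 .
\]
The expectation of the right-hand side is at most $3n^2\beta_{4,2}^2+n^3\beta_{2,2,2}^2\le C\delta/n^2$.\qed

\subsubsection{Proof of Lemma \ref{lem:tail}}
Let $\xi_1,\dots,\xi_n$ be the entries of $x_1$, let $\bar\xi$ be their mean, and put $V(x)=\E\min(\xi^2,x^2)$.

(a) Assume \eqref{eq:tail}. In model (P) we may center $\xi$. In both models the squared denominator is at least $c_0n$, outside an event of exponentially small probability. For (P) this follows from $\|Qx_1\|^2\ge\frac12\sum_k(\xi_{2k}-\xi_{2k-1})^2$. Hence
\[
\delta\le Cn^{-1}\E\min(\xi^4,n^2)+O(1/n)=o(n^{-1/2}).
\]
In model (P), the term $O(1/n)$ includes $Cn\E\min(\bar\xi^4/n^2,1)\le C\E\bar\xi^2$.

Conversely, assume $\sqrt n\,\delta\to0$. The function $V(x)/x^2$ is continuous and decreases to zero. Choose $t_n$ with $V(t_n)/t_n^2=1/(2n)$. Markov's inequality gives $\PP(\sum_{i\ge2}\xi_i^2<t_n^2)\ge1/2$. If this event holds and $|\xi_1|>t_n$, then $y_1^2\ge1/8$ in both models, for large $n$. Thus $\PP(|\xi|>t_n)\le C\delta/n=o(n^{-3/2})$. By monotonicity between consecutive $t_n$,
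\[
x^3\PP(|\xi|>x)=o(V(x)^{3/2}).
\]
Since $V'(x)=2x\PP(|\xi|>x)$ almost everywhere, this says that $(V^{-1/2})'=o(x^{-2})$. If $V$ were unbounded, integration would give $V(x)^{-1/2}=o(1/x)$, contradicting $V(x)\le x^2$. So $V$ is bounded, and \eqref{eq:tail} follows.

(b) It suffices to treat $\E y_1^{2k}$ for $k\ge2$. In model (U), $y_1^2=T/(T+W)$, where $T=\xi_1^2/b_n^2$ and $W=\sum_{i\ge2}\xi_i^2/b_n^2$. Since $V$ is slowly varying, $\kappa\to0$ and $W\to1$ in probability. Regular variation and Karamata's theorem give
\[
\frac{\E(T/(T+x))^k}{\PP(T>1)}\to x^{-\alpha/2}\int s^k\,\nu_\alpha(\dd s)
\]
locally uniformly in $x>0$, and the left-hand side is at most $C(1+x^{-2})$.

For $r\in[n^{-1/2},1]$, Potter's bound shows that $\sum_{i\ge2}\min(\xi_i^2/b_n^2,r)$ has mean at least $2c_0r^{1/4}$. Chernoff's inequality then gives $\PP(W\le c_0r^{1/4})\le\exp(-c_0r^{-3/4}/4)$. So $W^{-2}$ is uniformly integrable outside an event of superpolynomially small probability. The claim for (U) follows.

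The first coordinate in model (P) is $(y_1-S/n)(1-S^2/n)^{-1/2}$, where $y$ and $S$ refer to model (U) with centered $\xi$. It differs from $y_1$ by $O(1/n)=o(\|y_1\|_4)$ in $L^4$. The limits are therefore the same.

(c) For (U) this is the classical representation of normalized stable order statistics \cite{LWZ}. The limit has the Poisson--Dirichlet law $\mathrm{PD}(\alpha/2,0)$, whose moments are \eqref{eq:B}; see \cite{PY,AT}. The convergence implies $S^2/n\to0$ in probability. Hence the vectors of the two models are asymptotically equal in $\ell^2$.\qed

\subsubsection{Proof of Lemma \ref{lem:green}}
By Efron--Stein, \eqref{eq:rank} and Lemma \ref{lem:mom}(ii),
\[
\Var(u^\top Gu)\lesssim\sum_j\E|u^\top G^{(j)}Y_j|^4\lesssim\delta .
\]
All $G_{ii}$ have the same mean, so $\E\sum_i|G_{ii}-n^{-1}\tr G|^2\lesssim n\delta$. Lemma \ref{lem:mom}(iii) and (iv) now give
\[
\E|d_j-n^{-1}\tr G^{(j)}|^2\lesssim\delta^2,\qquad\E|\fo_j|^2\lesssim1/n .
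\]
Apply Efron--Stein to $\mathcal L$, comparing it with $\mathcal L^{(j)}+\log(1+n^{-1}\tr G^{(j)})$. This gives $\Var\mathcal L\lesssim\Lambda$. Cauchy's formula gives the same bound for $\tr G=-\partial_z\mathcal L$. In particular $\Var q_1\lesssim\Lambda/n$.

Taking the trace of $RG=I+zG$ on $\mathcal H$, we obtain
\begin{equation}\label{eq:sc}
1+z\E m_n=c_n\Big(1-\E\frac1{1+q_1}\Big).
\end{equation}
Put $\zeta=\E m_n\in\cK$. Since $\E q_1=\zeta+O_z(1/n)$, Taylor's formula gives $1+z\zeta-c_n\zeta/(1+\zeta)=O_z(\Lambda/n)$. By \eqref{eq:mp}, the left-hand side equals $(\zeta-m)(z\zeta-1/m)/(1+\zeta)$. Moreover $\im(z\zeta-1/m)\ge\eta$. This proves \eqref{eq:g1}.

By permutation invariance, $\E G=g_1I+g_2\one\one^\top/n$, with $g_2=O_z(1)$ and $g_1=m+O_z(\Lambda/n)$. This proves the first part of \eqref{eq:g2}. It also reduces the second part to the same bound for $G-\E G$.

Let $H_{ij}=|(GY)_{ij}|^2$. The row and column sums of $H$ are at most $\|GY\|^2\lesssim1$, so $\|H\|\lesssim1$. By \eqref{eq:rank}, $|G_{ik}-G_{ik}^{(j)}|^2\lesssim H_{ij}H_{kj}$. We use Burkholder's inequality, followed by Stein's inequality \cite{St}
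\[
\Big\|\big(\textstyle\sum_j|\E_jZ_j|^2\big)^{1/2}\Big\|_4\le C\Big\|\big(\textstyle\sum_j|Z_j|^2\big)^{1/2}\Big\|_4 ,
\]
which holds for any filtration and any $Z_j$. We get
\[
\E\sum_{i,k}|G_{ik}-\E G_{ik}|^4\lesssim\E\|HH^\top\|_F^2\lesssim\E\sum_{i,j}|(G^{(j)}Y_j)_i|^4\lesssim n\delta .
\]
Finally, removing a bounded number of columns changes $m$ by $O_z(1/n)$.\qed

\subsection{Proof of Proposition \ref{prop:normal}}
Put $\Delta_j=F-F^{(j)}$. By interlacing, $|\Delta_j|\le\|f'\|_\infty$. By \eqref{eq:rank} and \eqref{eq:HS}, for a suitable $K(z)=C(|z|+\eta^{-1})^C$,
\begin{equation}\label{eq:k}
|\Delta_j-\Delta_j^{(l)}|\le k_{jl}:=\int K(z)\,|Y_j^\top G^{(jl)}Y_l|^2\,\dd|\varrho| .
\end{equation}
Both $\E^{(j)}k_{jl}$ and $\E^{(l)}k_{jl}$ are at most $C/p$. Furthermore $|Y_j^\top G^{(jl)}Y_l|\lesssim|Y_j^\top G^{(j)}Y_l|$, and
\[
\sum_{l\ne j}|Y_j^\top G^{(j)}Y_l|^2\le\big\|G^{(j)}(R^{(j)})^{1/2}\big\|^2\lesssim1 .
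\]
Hence $\sum_{l\ne j}k_{jl}\le C$ deterministically.

Let $D_j=\E_j\nabla_j\Delta_j$, $V_j=\E_{j-1}D_j^2$ and $s_j^2=\E D_j^2$. For $l<j$, a prime denotes replacement of $Y_l$ by an independent copy. Put $\varkappa_l=\E_jk_{jl}+C/p$. Then
\[
|D_j-D_j'|\le\varkappa_l+\varkappa_l',\qquad\E^{(j)}\varkappa_l\le C/p,\qquad\sum_{l<j}\varkappa_l\le C .
\]
By Cauchy--Schwarz,
\[
(V_j-V_j')^2\le\frac Cp\,\E^{(j)}\big[(\varkappa_l+\varkappa_l')(D_j^2+D_j'^2)\big].
\]
By symmetry, the expectation of this is at most $Cp^{-1}\E[(\varkappa_l+\varkappa_l')D_j^2]$. Averaging over the new copy bounds $\varkappa_l'$ by $C/p$. Summing over $l$, Efron--Stein gives $\Var V_j\le Cs_j^2/p$. Therefore $\sum_j\E|V_j-s_j^2|\le C\sigma$.

Let $\varphi_j=\E\exp(\ii t\sum_{l\le j}D_l)$. Since $|D_j|\le C$,
\[
|\varphi_j-e^{-t^2s_j^2/2}\varphi_{j-1}|\le t^2\E|V_j-s_j^2|+C|t|^3s_j^2 .
\]
Summing over $j$ proves the claim.\qed

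\subsection{Proof of Proposition \ref{prop:dec}}
The main step is the following linearization.

\begin{lemma}\label{lem:lin}
Let $\Phi(\zeta)$ be either $\zeta$ or $\log(1+\zeta)$. Put $h^\Phi(v)=\Phi(m-vm\omega)-\Phi(m)$ and $Z=\Phi(d_1)-\sum_{l\ge2}h^\Phi(v_{1l})$. Then $\E|\nabla_1Z|^2\lesssim\delta\Lambda/n$.
\end{lemma}
\begin{proof}
Apply Efron--Stein conditionally on $Y_1$:
\begin{equation}\label{eq:ES2}
\E|\nabla_1Z|^2\le\Var\E[Z|Y_1]+(p-1)\E|\nabla_1(Z-Z^{(2)})|^2 .
\end{equation}

\emph{The first term.} The diagonal of $G^{(1)}$ is exchangeable. Hence $\E[d_1|Y_1]$ is constant, and Lemma \ref{lem:green} gives $\Var(d_1|Y_1)\lesssim\delta\|Y_1\|_4^4+\Lambda/n^2$. By Taylor's formula and \eqref{eq:v}, $\E[Z|Y_1]$ differs from a constant by $O_z(n\mathsf s(Y_1))$. Its variance is therefore $O_z(\delta\Lambda/n)$.

\emph{The second term.} Write $y=Y_1$, $y'=Y_2$ and $G$ for $G^{(12)}$. Put
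\[
d=\sum_iy_i^2G_{ii},\quad q'=y'^\top Gy',\quad b=\frac{\sum_iy_i^2(Gy')_i^2}{1+q'},\quad b_0=vm\omega=\frac{m^2v}{1+m}.
\]
Then $d_1=d-b$, and
\[
Z-Z^{(2)}=-b\int_0^1\Phi'(d-sb)\,\dd s+b_0\int_0^1\Phi'(m-sb_0)\,\dd s .
\]
All arguments of $\Phi'$ lie in $\cK$. Define
\[
t_i=(Gy')_i^2-m^2y_i'^2,\quad\bar t=\frac1n\sum_it_i,\quad\rho=\sum_i(y_i^2-n^{-1})t_i,\quad e=|d-m|+|q'-m| .
\]
We have $\bar t=O_z(1/n)$ and $b-b_0=\bar t/(1+m)+O_z(|\rho|+(v+n^{-1})e)$. The two integrals differ by $O_z(e+|b-b_0|)$, and the second equals $\Phi'(m)+O_z(v)$. Therefore
\begin{equation}\label{eq:Z2}
Z-Z^{(2)}=-\frac{\Phi'(m)\bar t}{1+m}+O_z\big(|\rho|+(v+n^{-1})(e+n^{-1})\big).
\end{equation}
The first term on the right does not depend on $y$, so $\nabla_1$ removes it.

With $B=G-mI$ we have $t_i=2my_i'(By')_i+(By')_i^2$. Lemma \ref{lem:mom}(ii) and \eqref{eq:g2} give
\[
\E\sum_i|t_i|^2\lesssim\frac\delta n\,\E\Big(\sum_i|B_{ii}|^2+\sum_{i,k}|B_{ik}|^4\Big)+\frac1n\lesssim\frac\Lambda n .
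\]
By Lemma \ref{lem:mom}(iii), $\E|\rho|^2\lesssim\delta\Lambda/n^2$. Next, \eqref{eq:g2} gives $\E[e^2|y,y']\lesssim\delta+S(y')^4/n^2$. With \eqref{eq:v} we obtain
\[
\E(v+n^{-1})^2(e+n^{-1})^2\lesssim\delta\Lambda/n^2+\delta/n^3 .
\]
Substituting these bounds into \eqref{eq:Z2} and \eqref{eq:ES2} finishes the proof.
\end{proof}

By Taylor's formula,
\[
\log(1+q_j)=\log(1+d_j)+\frac{\fo_j}{1+m}+O_z\big(|\fo_j|^2+|\fo_j||d_j-m|\big).
\]
We have $\E|\fo_j|^4\lesssim\varepsilon/n$. Also $\E|d_j-m|^4\lesssim\Lambda/n$, since $|d_j-m|\lesssim1$. So the error has second moment $O_z(\sqrt{\varepsilon\Lambda}/n)$.

For $\Phi(\zeta)=\log(1+\zeta)$ we have $h^\Phi(v)=\log(1-v\omega^2)$. Apply $\E_j\nabla_j$, use Lemma \ref{lem:lin}, sum the orthogonal martingale differences, and integrate against $\varrho$. With $U_0=\sum_{l<j}h_n(v_{jl})$, this yields
\[
\Var(F-M-U_0)\le C(\delta\Lambda+\sqrt{\varepsilon\Lambda})\le C\cE^2 .
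\]
Put $r(v)=h_n(v)-h_n'(0)v$ and $r_1(y)=\E[r(v)|y]$. Then $|r(v)|\le Cv^2$ and $|r_1|\le C\mathsf s$. Finally,
\[
U_0-\E U_0-U=(p-1)\sum_j(r_1(Y_j)-\E r_1),
\]
which has variance at most $Cn^3\E\mathsf s^2\le C\delta\Lambda$.\qed

\subsection{Proof of Proposition \ref{prop:cf}}
All estimates below are uniform in $j$. Let $\bar r$ be obtained from $r$ as $\bar h$ is obtained from $h_n$. Then $\bar h=h_n'(0)(v-n^{-1})+\bar r$. By \eqref{eq:v},
\begin{equation}\label{eq:hbar}
\E[\bar h^2|y]\le C\mathsf s(y),\qquad\|\bar h-h_n(v-n^{-1})\|_2=o(\sqrt\Lambda/n),\qquad\|\bar h\|_{\rm op}\le C\delta/n .
\end{equation}
The last norm is that of the integral operator on $L^2$ of the law of $y$. It is bounded using Lemma \ref{lem:mom}(iii) for the kernel $v-n^{-1}$, and Schur's test for $r(v)$.

We also have $M_j=\nabla_j(Y_j^\top A_j^\circ Y_j)$, where $A_j=\E_{j-1}\int(1+m)^{-1}G^{(j)}\dd\varrho$ has bounded norm. Hence
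\begin{equation}\label{eq:sizes}
\|M_j\|_2\le Cn^{-1/2},\qquad\|M_j\|_4=o(n^{-1/4}),\qquad\|U_j\|_2\le C\sqrt{\Lambda/n}.
\end{equation}

\emph{Step 1: the Gaussian part.} By Lemma \ref{lem:mom}(iv), $n\E_{j-1}M_j^2=2n^{-1}\tr(A_j^\circ)^2+o(1)$. Let $\tilde G$ be obtained from $G^{(j)}(z_2)$ by resampling the columns $l>j$. Put $T=n^{-1}\tr G^{(j)}(z_1)\tilde G$ and $x=(j-1)/n$. Then
\[
n^{-1}\tr\big(\E_{j-1}G^{(j)}(z_1)\,\E_{j-1}G^{(j)}(z_2)\big)=\E_{j-1}T .
\]
Changing one column changes $T$ by $O_z(1/n)$, so $\Var T\lesssim1/n$.

Multiply the identity $z_1G^{(j)}=-I+\sum_{l\ne j}G^{(j)}Y_lY_l^\top$ by $\tilde G$ and take the trace. Remove column $l$ by \eqref{eq:rank}, from both Green functions if $l<j$. Write $m_a=m(z_a)$, and likewise $\omega_a$ and $w_a$. Then \eqref{eq:quad} and \eqref{eq:g1} give
\[
z_1\E T=-m_2+\frac{\E T}{1+m_1}\Big(c_n-x+\frac x{1+m_2}\Big)+O_z(\sqrt\delta).
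\]
By \eqref{eq:mp}, $\E T=m_1m_2/(1-x\omega_1\omega_2)+O_z(\sqrt\delta)$. By \eqref{eq:g2}, the diagonal entries contribute $m_1m_2+O_z(\sqrt\delta)$ in $L^1$. Thus, in $L^1$,
\[
n\E_{j-1}M_j^2=2\iint\frac{x(\omega_1\omega_2)^2}{1-x\omega_1\omega_2}\,\varrho(\dd z_1)\varrho(\dd z_2)+o(1).
\]
The integral of the integrand over $x\in[0,c_n]$ is $\sum_{k\ge2}(w_1w_2)^k/k$. So \eqref{eq:hrep} gives $\E M^2\to\sigma_f^2$. With \eqref{eq:sizes} we also obtain
\begin{equation}\label{eq:step1}
\E_{j-1}\Psi(\tau M_j)=-\tfrac12\tau^2\E M_j^2+o(1/n)\quad\text{in }L^1,
\end{equation}
uniformly for bounded $\tau$. The martingale CLT gives $M\Rightarrow\mathrm N(0,\sigma_f^2)$. From now on $\tau=t/\sqrt\Lambda$.

\emph{Step 2: separation of the two parts.} We have
\[
\Psi(a+b)-\Psi(a)-\Psi(b)=(e^{\ii a}-1)(e^{\ii b}-1)=-ab+O(a^2|b|+|a||b|^{3/2}).
\]
For $a=\tau M_j$ and $b=\tau U_j$, the error is $o(1/n)$ in $L^1$, by \eqref{eq:sizes} and H\"older's inequality. We claim that
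\begin{equation}\label{eq:cross}
\E|\E_{j-1}M_jU_j|=o(\Lambda/n).
\end{equation}
The linear part of $U_j$ is $h_n'(0)\sum_ig_i(Y_{ij}^2-n^{-1})$, where $g_i=\sum_{l<j}(Y_{il}^2-n^{-1})$ and $\E\|g\|^2\le p\delta$. By Lemma \ref{lem:mom}(iv), it contributes $O(\sqrt\delta/n)$.

The remainder $W=\sum_{l<j}\bar r(Y_j,Y_l)$ satisfies $\|W\|_1+\|W\|_2^2\le C\Lambda/n$. Hence $\|W\|_{4/3}\le C(\Lambda/n)^{3/4}$, and $\E|M_jW|\le\|M_j\|_4\|W\|_{4/3}=o(\Lambda/n)$. This proves \eqref{eq:cross}.

\emph{Step 3: the collision part.} Removing a column $l<j$ changes $\E_{j-1}\Psi(\tau U_j)$ by
\[
\tau\,\E^{(j)}\big[\Psi'(\tau U_j^{(l)})\,\bar h(Y_j,Y_l)\big]+O(\tau^2\mathsf s(Y_l)).
\]
Here $U_j^{(l)}$ does not depend on $Y_l$, and $|\Psi'(x)|\le|x|$. By \eqref{eq:hbar} and \eqref{eq:sizes}, the second moment of this change is at most
\[
C\tau^2(\delta/n)^2n^{-1}+C\tau^4\delta\Lambda/n^3\le C\delta/n^3 .
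\]
Efron--Stein gives $\Var\E_{j-1}\Psi(\tau U_j)=o(n^{-2})$.

Given $Y_j$, the summands of $U_j$ are i.i.d.\ and centered. Put $\chi(y)=\E[\Psi(\tau\bar h)|y]$. Then $|1+\chi|\le1$ and $|\chi|\le C\tau^2\mathsf s$. Therefore
\[
\E\Psi(\tau U_j)=\E(1+\chi)^{j-1}-1=(j-1)\E\chi+O(n^2\tau^4\E\mathsf s^2)=(j-1)\E\chi+o(1/n).
\]
By \eqref{eq:hbar} and Lemma \ref{lem:split}, $\E\chi=n\E\Psi(\tau h_n(y_1^2y_1'^2))+o(n^{-2})$.

\emph{Step 4: conclusion.} Put $\alpha_j=-\frac12\tau^2\E M_j^2+(j-1)\E\chi=O(1/n)$. Steps 1--3 show that $\E_{j-1}e^{\ii\tau(M_j+U_j)}=1+\alpha_j+o(1/n)$ in $L^1$. Telescoping as in the proof of Proposition \ref{prop:normal}, we get
\[
\E e^{\ii\tau(M+U)}=\exp\Big(\sum_j\alpha_j\Big)+o(1).
\]
This is the stated formula, because $\|h_n-h_f\|_{C^1}\to0$. The variance formula follows from Step 1, \eqref{eq:cross}, \eqref{eq:hbar} and Lemma \ref{lem:split} with $\varphi=h_n^2$.\qed

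\subsection{Proof of Proposition \ref{prop:mean}}
Let $\Phi(\zeta)=1/(1+\zeta)$ and $\mathfrak e=\sqrt\Lambda\,\cE/n$. Drop the index from $q_1,d_1,\fo_1$. Taylor's formula gives
\begin{multline*}
\Phi(q)=\Phi(d)+\big(\Phi'(m)+\Phi''(m)(d-m)\big)\fo+\tfrac12\Phi''(m)\fo^2\\
+O_z\big(|\fo|^3+|\fo|^2|d-m|+|\fo||d-m|^2\big).
\end{multline*}
We have $\E|\fo|^2\lesssim1/n$, $\E|\fo|^4\lesssim\varepsilon/n$, and $\E|d-m|^k\lesssim\Lambda/n$ for $k\ge2$. By H\"older's inequality, the error has expectation $O_z(\mathfrak e)$. Lemmas \ref{lem:mom}(iv) and \ref{lem:green}, with Cauchy's formula for $\tr G^2=\partial_z\tr G$, give
\[
\E[\fo(d-m)]=O_z(\sqrt\delta/n),\qquad\E\fo^2=2(m'-m^2)/n+O_z(\sqrt\delta/n).
\]

To treat $\E\Phi(d)$, cut $\Phi$ off near $-1$ without changing it near $\cK$. This gives a function on $\mathbb C=\R^2$ whose first three derivatives are $O_z(1)$. Put
\[
\psi(x)=\Phi(m+x)-\Phi(m)-\Phi'(m)x,\qquad X_l=-m\omega(v_{1l}-n^{-1}).
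\]
Lemma \ref{lem:lin} with $\Phi(\zeta)=\zeta$, together with \eqref{eq:g1}, shows that $\|d-m-\sum_lX_l\|_2\lesssim\sqrt{\delta\Lambda/n}$. Since $|\nabla\psi(x)|\lesssim|x|$, we get
\[
\E\psi(d-m)=\E\psi\Big(\sum_lX_l\Big)+O_z(\sqrt\delta\,\Lambda/n).
\]
Given $Y_1$, the $X_l$ are i.i.d.\ and centered, with variance $O_z(\delta\|Y_1\|_4^4/n)$. Add them one at a time, using
\[
\psi(T+X)=\psi(T)+\psi(X)+\nabla\psi(T)\cdot X+O_z(|T||X|^2).
\]
The total error is $O_z(\delta^{3/2}\E\|Y_1\|_4^6)=O_z(\delta^{5/2})$. Lemma \ref{lem:split} then yields
\[
\E\psi(d-m)=\frac{2J}{p(1+m)}+O_z(\mathfrak e),\qquad J=\int\frac{\omega^4v^2}{1-\omega^2v}\,\Pi_n(\dd v).
\]
Collecting terms,
\[
\E\Phi(q)-\Phi(m)=-\frac{\E q-m}{(1+m)^2}+\frac{2(m'-m^2)}{n(1+m)^3}+\frac{2J}{p(1+m)}+O_z(\mathfrak e).
\]
Next, $\E q=\E m_n^{(1)}+O_z(\vartheta/n)$. By \eqref{eq:rank},
\[
\E m_n^{(1)}=\E m_n+\frac1N\E\frac{\partial_zq}{1+q}=\E m_n+\frac{m'}{N(1+m)}+O_z(\sqrt\delta/n).
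\]
Insert these into \eqref{eq:sc}, and use $z-c_n(1+m)^{-2}=-m/m'$. Up to an error $O_z(\sqrt\Lambda\,\cE+\vartheta)$, we obtain
\begin{align*}
N(\E m_n-m)&=-\frac{\omega'}\omega\big(c_n(2\omega^2-\omega')-2J\big)\\
&=-\partial_z\Big[w^2+\frac12\log(1-w^2)+\int\big(\log(1-\omega^2v)+\omega^2v\big)\Pi_n(\dd v)\Big].
\end{align*}
By the computation behind \eqref{eq:hrep}, the bracket is the value of the linear functional
\[
f\mapsto-2\hat f_2+\sum_{k\ge1}\hat f_{2k}+\int(h_n(v)-h_n'(0)v)\,\Pi_n(\dd v)
\]
at $f=\log(\cdot-z)$. Since $(x-z)^{-1}=-\partial_z\log(x-z)$, the proposition holds for resolvents with an $O_z$ error. Integrating against $\varrho_f$ finishes the proof.\qed

\subsection{Proof of Proposition \ref{prop:large}}
Let $A\ge0$ and let $y$ be a unit vector. Then
\[
\tr f(A+yy^\top)-\tr f(A)=\int_If',\qquad I=\{x\in\R:1+y^\top(A-x)^{-1}y<0\}.
\]
The set $I$ consists of the intervals swept out by the eigenvalues, and it has length $\|y\|^2=1$. For $k\ge0$ let $\tilde y=1_{(k-2,\infty)}(A)y$. If $x>k$, the spectrum in $[0,k-2]$ contributes at least $-1/2$ to $y^\top(A-x)^{-1}y$. Hence $I\cap(k,\infty)$ is contained in the corresponding set for $A+2\tilde y\tilde y^\top$. Therefore
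\begin{equation}\label{eq:shift}
|I\cap(k,\infty)|\le2\,y^\top1_{(k-2,\infty)}(A)\,y .
\end{equation}
We apply this with $A=R^{(p)}$ and $y=Y_p$. Iterating the Golden--Thompson inequality gives
\begin{equation}\label{eq:GT}
\E\tr e^R\le n\big(1+(e-1)\|\E yy^\top\|\big)^p\le Cn .
\end{equation}

(a) By \eqref{eq:shift} and \eqref{eq:GT}, $\E|I\cap(k,\infty)|\le Ce^{-k}$. Thus $\mathcal D(f)\le p\,\E\int_If'^2\le Cn\|f\|_*^2$.

(b) Let $\cN$ be the number of eigenvalues of $R$ above $L-3$. Take $g\in C_c^\infty$ with $0\le g\le1$, equal to one on $[-1,L-4]$ and to zero above $L-3$. Then $\cN\le n-\tr g(R)$. Also $a_g=n$, and the collision kernel of $g$ vanishes. Propositions \ref{prop:dec} and \ref{prop:mean} give
\begin{equation}\label{eq:N}
\E\cN\le C(\sqrt\Lambda\,\cE+\vartheta),\qquad\|\cN\|_2\le C(1+\varepsilon^{1/4}\Lambda).
\end{equation}
With $\lambda=\Lambda/n$ we have $\varepsilon\le2\sqrt\lambda$. So $\|\cN/n\|_2\le C(n^{-1}+\lambda^{9/8})\le C\delta$.

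Sum \eqref{eq:shift} over the integers $k\ge L$. This shows that $|\int_If_1'|\le y^\top Wy$, where $W=C(1+A)^b1_{(L-2,\infty)}(A)$ for some $b$. The rank of $W$ is at most $\cN$. By Efron--Stein and \eqref{eq:quad},
\[
\Var\tr f_1(R)\le p\,\E(y^\top Wy)^2\le C\,\E\big[(\delta+\cN/n)\tr W^2\big].
\]
For $\theta\in(0,1)$ we have $n^{-1}\tr W^2\le(\cN/n)^{1-\theta}(n^{-1}\tr W^{2/\theta})^\theta$. By \eqref{eq:GT}, $n^{-1}\tr W^{2/\theta}$ is bounded in $L^2$. H\"older's inequality with $\theta=1/18$ gives
\[
\Var\tr f_1(R)\le Cn\delta\|\cN/n\|_2^{17/18}\le C\big(\delta n^{1/18}+\delta\Lambda\lambda^{1/16}\big).
\]
Both terms are $o(1+n\delta^3)$. For the first, consider $\delta\le n^{-1/3}$ and $\delta>n^{-1/3}$ separately.

(c) If $\sqrt\Lambda\le n^{\epsilon/2}$, then $\E\cN\to0$ by \eqref{eq:N}, so $\tr f_1(R)=0$ with probability tending to one. Otherwise $\E\cN\le C\sqrt\Lambda\,n^{-\epsilon/2}$. Then H\"older's inequality and \eqref{eq:GT} give $\E|\tr f_1(R)|\le Cn^\theta(\E\cN)^{1-\theta}=o(\sqrt\Lambda)$ for small $\theta>0$.\qed

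\subsection{Proofs for the size of the variance}
\subsubsection{Proof of Proposition \ref{prop:inf}}
\emph{Step 1: existence of the limit.} Expand $\tr R^a$ and $\tr R^b$ as sums over closed walks that alternate between rows and columns of $Y$. Two walks with no common column are independent. Otherwise their union is a connected graph, say with $V$ vertices and $E$ distinct edges. A given shape has $O(n^V)$ labelings. By Lemma \ref{lem:mom}(i), each labeling has covariance $O(n^{-E})$.

So only trees contribute at order $n$. On a tree, each closed walk crosses each edge an even number of times. By \eqref{eq:B},
\begin{equation}\label{eq:tree}
\frac1n\operatorname{Cov}(\tr R^a,\tr R^b)\to\sum_{(T_1,T_2)}c^{\,\mathrm{col}(T)}\Big(\mathsf B(T)-1_{\{\text{no common edge}\}}\mathsf B(T_1)\mathsf B(T_2)\Big).
\end{equation}
The sum runs over pairs of closed walks of lengths $2a$ and $2b$, each started at a row and taken up to simultaneous relabeling, which share a column and whose union $T$ is a tree. The number of columns of $T$ is $\mathrm{col}(T)$. The weight $\mathsf B(T)$ is the product, over columns, of $\mathsf B(k_1,\dots,k_q)$, where $2k_1,\dots,2k_q$ are the multiplicities of the edges at that column.

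Polynomials are dense among test functions for $\|\cdot\|_*$, by Bernstein's weighted approximation theorem on the half-line. Proposition \ref{prop:large}(a) therefore extends the convergence to every $f$.

\emph{Step 2: reduction of positivity.} Let $F_{[k]}$ be the part of order $k$ in the Hoeffding decomposition of $F$. Then $\Var F=\sum_{k\ge1}\|F_{[k]}\|_2^2$ and $\mathcal D(f)=\sum_{k\ge1}k\|F_{[k]}\|_2^2$. For a polynomial $P$, the statistic $\tr P(R)$ has no part of order above $\deg P$. Hence
\[
\mathcal D(f)\le(\deg P)\Var F+\mathcal D(f-P).
\]
By density, it suffices to prove $\liminf\mathcal D(f)/n>0$. Put $\Delta_y(f)=\tr f(R^{(p)}+yy^\top)-\tr f(R^{(p)})$, with $y,y'$ independent of $R^{(p)}$. Then $\mathcal D(f)=\frac p2\E|\Delta_y(f)-\Delta_{y'}(f)|^2$.

Choose an integer $k\ge0$ such that $f$ is not affine on $[k,k+3]$, and let $D=\operatorname{diag}(k,k+1,k+2)$. For a unit vector $u\in\R^3$ with nonnegative entries, put $\Delta^D_u(f)=\tr f(D+uu^\top)-\tr f(D)$. By the converse of the interlacing theorem, the spectrum of $D+uu^\top$ ranges over all triples $(k+x_0,k+1+x_1,k+2+x_2)$ with $x_i\ge0$ and $\sum_ix_i=1$. If $\Delta_u^D(f)$ were constant in $u$, differentiation along this simplex would make $f'$ constant on $[k,k+3]$. So we can fix $u,u'$ with $\Delta_u^D(f)\ne\Delta_{u'}^D(f)$.

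\emph{Step 3: nearly isolated blocks.} Fix a small $\epsilon>0$. By Lemma \ref{lem:tail}(c), there is $r\in(0,1/2)$ such that $n\E y_1^21_{\{|y_1|\le r\}}\le\epsilon$ for large $n$. Call rows $1,\dots,6$ \emph{special}. Call a column \emph{ordinary} if its entries in the special rows are at most $r$ in absolute value. This has probability at least $1-6/(nr^2)$.

For a unit vector $a$ with nonnegative entries, say that $y$ has \emph{type} $a$ if $\|(|y_i|)_i-a\|\le\epsilon$ and $|S(y)|\le K$. We use the types $\mathbf e_1,\dots,\mathbf e_6$, the type $u$ placed on rows $1,2,3$, and the type $u'$ placed on rows $4,5,6$. In Lemma \ref{lem:tail}(c), the first Poisson points can be arbitrarily small with prescribed ratios. Hence, for $K$ large, each of these types has probability at least $c_\epsilon n^{-|\operatorname{supp}a|}$.

Let $(k_1,\dots,k_6)=(k,k+1,k+2,k,k+1,k+2)$. Let $\Omega$ be the following event: $y$ and $y'$ have types $u$ and $u'$; for each $i\le6$, a specified set of $k_i$ columns of $R^{(p)}$ has type $\mathbf e_i$; and all other columns are ordinary. Sum over the choices of the specified columns, and over the distinct placements of $u,u'$ on the rows. The resulting events are disjoint for small $\epsilon$. By symmetry we get
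\begin{equation}\label{eq:Omega}
\E|\Delta_y(f)-\Delta_{y'}(f)|^2\ge c'_\epsilon\,\big|\E[\Delta_y(f)-\Delta_{y'}(f)\,|\,\Omega]\big|^2,
\end{equation}
with $c_\epsilon'>0$ independent of $n$. We claim that
\begin{equation}\label{eq:claim}
\lim_{\epsilon\to0}\limsup_{n\to\infty}\big|\E[\Delta_y(f)\,|\,\Omega]-\Delta_u^D(f)\big|=0,
\end{equation}
and likewise for $y'$ and $u'$. With \eqref{eq:Omega}, this proves positivity.

First let $f$ be a polynomial. Then $\Delta_y(f)$ is a sum over closed walks that visit the column $y$. Merge the special rows, the specified columns and $y$ into one root. Suppose a walk has $V$ other vertices and $E$ distinct edges not inside the root. By connectedness, $E\ge V$.

Given $\Omega$, the columns are independent, and each of these $E$ edges costs a factor $O_\epsilon(1/n)$. For an ordinary column, this follows from Lemma \ref{lem:mom}(i) after expanding $\prod_{i\le6}(1-1_{\{|y_i|>r\}})$. For a column of prescribed type, apply the proof of that lemma to its non-special coordinates, which are exchangeable and have bounded sum. So only shapes with $E=V$ survive as $n\to\infty$. These are trees after merging, and each of their $E$ edges is crossed an even number of times.

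For even exponents, $\sum_iy_i^2=1$ bounds the cost of each edge by $(1+o(1))/n$, uniformly in $\epsilon$. If $V\ge1$, some edge leaves the root. It joins a special row to an ordinary column, or a column of prescribed type to a non-special row. In either case it carries an extra factor at most $\epsilon$. The walks with $V=0$ contribute $\Delta_u^D(f)+O(\epsilon)$. This proves \eqref{eq:claim} for polynomials.

For general $f$, fix $\theta>0$. Choose a polynomial $P$ with $|f'-P'|\le\theta$ on $[0,2k+8]$. For a sufficiently large integer $b$, we have $|f'-P'|\le P_1':=\theta+(x/(k+4))^b$ on $[0,\infty)$, and $P_1'\le2\theta$ on $[0,k+3]$. Then $|\Delta_y(f-P)|\le\Delta_y(P_1)$ and $|\Delta_u^D(f-P)|\le\Delta_u^D(P_1)\le2\theta$. Apply \eqref{eq:claim} to $P$ and $P_1$, and let $\theta\to0$.\qed

\subsubsection{Proof of Proposition \ref{prop:triple}}
Let $\Delta=\sum_{J\subset\{1,2,3\}}(-1)^{|J|}F^{(J)}$. The Hoeffding component of $F$ indexed by $\{1,2,3\}$ is
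\[
F_{123}=\nabla_1\nabla_2\nabla_3\,\E[\Delta|Y_1,Y_2,Y_3],
\]
and $\Var F\ge\binom p3\E F_{123}^2$. By \eqref{eq:k}, integrating $\Delta$ over any one of the three columns gives $O(1/n)$. Hence $F_{123}=\E[\Delta|Y_1,Y_2,Y_3]+O(1/n)$.

Adding a subset of these columns to $R^{(123)}$ changes $\mathcal L$ by $\tr\log(I+\Gamma)$. Here $\Gamma$ is the corresponding principal submatrix of $(Y_a^\top G^{(123)}Y_b)_{a,b\le3}$. On the convex set of symmetric matrices with $\im\Gamma\ge0$ and $\im(z\Gamma)\ge0$, we have $\|(I+\Gamma)^{-1}\|\le|z|/\eta$. So this function of $\Gamma$ is Lipschitz there, with constant $O_z(1)$.

Suppose that $|S(Y_a)|\le n^{1/4}$ for $a\le3$. By \eqref{eq:g2} and polarization, we may replace $\Gamma$ by $m$ times the Gram matrix, at a cost $O(\sqrt\delta)$ in $F_{123}$. For a Gram matrix $I+B$ of size $k$ with $\|B\|<\sqrt{c_n}$, \eqref{eq:hrep} gives
\[
\int\tr\log(I+m(I+B))\,\dd\varrho=k\int\log(1+m)\,\dd\varrho+\sum_{r\ge1}\hat f_r\,c_n^{-r/2}\tr B^r .
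\]
Suppose that, after changing the signs of the columns, all off-diagonal entries of $B$ equal a small $s>0$. Then the alternating sum over subsets converges to
\[
H(s)=\sum_{r\ge3}\hat f_r\,\big(2^r-3-(-1)^r\big)(s/\sqrt c)^r .
\]
By hypothesis this power series is not identically zero. Fix a small $s$ with $H(s)\ne0$, and then a sufficiently small $\epsilon>0$.

Let $\Omega_i$ be the event that, for all $a\ne b$ in $\{1,2,3\}$,
\[
|Y_{ia}^2-s|<\epsilon,\qquad|S(Y_a)|\le n^{1/4},\qquad|Y_a^\top Y_b-Y_{ia}Y_{ib}|<\epsilon .
\]
On $\Omega_i$ we have $|F_{123}|\ge|H(s)|/2$ for large $n$. By Lemma \ref{lem:tail}(b) and the moment bounds on $S$, the first two conditions have probability at least $c_0(\kappa/n)^3$. Given them, the remaining coordinates of the three columns are independent exchangeable vectors. Their inner products have second moment $O(1/n)$, so the third condition holds with conditional probability tending to one.

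At most $1/(s-\epsilon)$ of the events $\Omega_i$ can occur together. Hence $\E F_{123}^2\ge c_0n(\kappa/n)^3$, and the claim follows.\qed

\begin{thebibliography}{99}
\bibitem{AT} H. Albrecher and J. L. Teugels. Asymptotic analysis of a measure of variation. \emph{Theory Probab. Math. Statist.} 74 (2007).
\bibitem{BS} Z. D. Bai and J. W. Silverstein. CLT for linear spectral statistics of large-dimensional sample covariance matrices. \emph{Ann. Probab.} 32 (2004).
\bibitem{BGM} F. Benaych-Georges, A. Guionnet and C. Male. Central limit theorems for linear statistics of heavy tailed random matrices. \emph{Comm. Math. Phys.} 329 (2014).
\bibitem{BM} F. Benaych-Georges and A. Maltsev. Fluctuations of linear statistics of half-heavy-tailed random matrices. \emph{Stochastic Process. Appl.} 126 (2016).
\bibitem{Ch} S. Chatterjee. A new method of normal approximation. \emph{Ann. Probab.} 36 (2008).
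\bibitem{CPW} H. Chen, G. Pan and C. Wang. Phase transition of Schott's statistic for high-dimensional heavy-tailed data. arXiv:2606.12943.
\bibitem{DHY} Z. Dong, J. Heiny and J. Yao. Quadratic form of heavy-tailed self-normalized random vector with applications in $\alpha$-heavy Mar\v cenko--Pastur law. arXiv:2603.07132.
\bibitem{GHPY} J. Gao, X. Han, G. Pan and Y. Yang. High dimensional correlation matrices: the central limit theorem and its applications. \emph{J. R. Stat. Soc. Ser. B} 79 (2017).
\bibitem{GGM} E. Gin\'e, F. G\"otze and D. M. Mason. When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.} 25 (1997), 1514--1531.
\bibitem{HHS} J. Heiny, X. Hu and F. Seo. Non-Gaussian fluctuations for traces of squared sample correlation matrices in high dimensions. arXiv:2608.05871.
\bibitem{HP} J. Heiny and N. Parolya. Log determinant of large correlation matrices under infinite fourth moment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 60 (2024).
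\bibitem{HY} J. Heiny and J. Yao. Limiting distributions for eigenvalues of sample correlation matrices from heavy-tailed populations. \emph{Ann. Statist.} 50 (2022).
\bibitem{LWZ} R. LePage, M. Woodroofe and J. Zinn. Convergence to a stable distribution via order statistics. \emph{Ann. Probab.} 9 (1981).
\bibitem{LLLXZ} Y. Li, Z. Lin, Y. Liu, J. Xie and H. Zhao. Staircase phase transitions for the extreme eigenvalues of heavy-tailed sample correlation matrices. arXiv:2610.06731.
\bibitem{LLXZ} Y. Li, Z. Liu, J. Xie and W. Zhou. The logarithmic law of sample correlation matrices. arXiv:2603.19800.
\bibitem{LPXZ} Y. Li, G. Pan, J. Xie and W. Zhou. Necessary and sufficient condition for CLT of linear spectral statistics of sample correlation matrices. arXiv:2409.12536.
\bibitem{LPZZ} Z. Lin, G. Pan, H. Zhao and W. Zhou. Phase transition for the smallest eigenvalue of high-dimensional sample correlation matrices. arXiv:2609.15731.
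\bibitem{PY} J. Pitman and M. Yor. The two-parameter Poisson--Dirichlet distribution derived from a stable subordinator. \emph{Ann. Probab.} 25 (1997).
\bibitem{Sh} M. Shcherbina. Central limit theorem for linear eigenvalue statistics of the Wigner and sample covariance random matrices. \emph{J. Math. Phys. Anal. Geom.} 7 (2011), 176--192.
\bibitem{So} A. Soshnikov. Gaussian limit for determinantal random point fields. \emph{Ann. Probab.} 30 (2002).
\bibitem{St} E. M. Stein. \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}. Princeton University Press, 1970.
\end{thebibliography}
\end{document}
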